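\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}\label}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[]{Optimal classification results for \\ elliptic Hamilton-Jacobi equations in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be continuous, nondecreasing and positive on $(0,\infty)$. We prove that all solutions of $-\Delta u=f(|\nabla u|)$ in a half-space with zero boundary values are one-dimensional if and only if $\int^\infty ds/f(s)<\infty$. This was known for $f(s)=s^p$ with $p>1$. Solutions that are bounded below turn out to be one-dimensional for every positive continuous $f$, with no monotonicity or growth condition. The symmetry results also hold for the $m$-Laplacian and for fully nonlinear operators. They follow from a one-sided Lipschitz estimate, valid up to the boundary, whose constant does not depend on $f$.
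\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the one-dimensional symmetry of the solutions of
\be{pb}
\begin{cases}
-\Delta u=f(|\nabla u|), & x\in\R^n_+,\\
u=0, & x\in\partial\R^n_+,
\end{cases}
\ee
where $n\ge2$ and $\R^n_+=\{x=(x',x_n)\in\R^n;\ x_n>0\}$. Such problems appear when solutions of diffusive Hamilton-Jacobi equations are rescaled near a boundary point, and their classification gives information on gradient blow-up (see \cite{FPS}).

We first recall what is known in the model case $f(s)=s^p$ with $p>1$.

\begin{itemize}
\item[$\bullet$] In $\R^n$, classical solutions are constant. This follows from the Bernstein type estimate of Lions \cite{Li}.

\item[$\bullet$] For $1<p\le2$, Porretta and V\'eron \cite{PV} proved that the classical solutions of \eqref{pb} that are bounded above depend only on $x_n$.

\item[$\bullet$] For $p>2$, Filippucci, Pucci and Souplet \cite{FPS} obtained this conclusion for all classical solutions.

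\item[$\bullet$] Porretta and Souplet \cite{PS} removed the upper bound for $1<p\le2$, so that one-dimensionality holds for all $p>1$. This is the result that we improve.

\item[$\bullet$] Symmetry results for Pucci's operators with a power of the gradient are due to Fuentes and Quaas \cite{FQ}. For the parabolic equation, see \cite{CS,JS}.
\end{itemize}

The proofs in \cite{FPS,PS} depend on the pure power, through Lions' estimate and, in \cite{PS}, through scale invariance. They leave the following question open:
\be{OQ}
\hbox{For which functions $f$ are all the solutions of \eqref{pb} one-dimensional?}
\ee

In what follows, a solution is a continuous function (up to the boundary, when boundary values are prescribed) that satisfies the equation in the viscosity sense \cite{CIL}. We only use test functions whose gradient does not vanish at the contact point. Classical solutions are therefore included. Our first theorem answers \eqref{OQ} for monotone $f$.

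\begin{thm}\label{thm1}
Let $f:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $f(s)>0$ for $s>0$. Then all solutions of \eqref{pb} depend only on $x_n$ if and only if
\be{KO}
\int_1^\infty\frac{ds}{f(s)}<\infty.
\ee
If \eqref{KO} fails, there is a solution $u\in C^1(\overline{\R^n_+})$ that does not depend only on $x_n$, and this solution is classical if $f$ is locally H\"older continuous.
\end{thm}

For instance, when $f(s)=s^p$ with $p>0$, symmetry holds exactly for $p>1$. When $f(s)=s\log^a(2+s)$ with $a\ge0$, it holds exactly for $a>1$. It also holds for $f(s)=e^s-1$.

The sufficiency of \eqref{KO} is a special case of a much more general result. Consider
\be{eqF}
-F(\nabla u,D^2u)=f(|\nabla u|),\qquad F(\xi,X)=G\bigl(\sigma(\xi)X\sigma(\xi)\bigr).
\ee
Here $G$ is a function on symmetric matrices such that, for some $0<\lambda\le\Lambda$,
$$G(0)=0,\qquad \lambda\tr Y\le G(X+Y)-G(X)\le\Lambda\tr Y\quad\hbox{for all $X$ and all $Y\ge0$},$$
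and $\sigma$ is a locally Lipschitz, $0$-homogeneous map from $\R^n\setminus\{0\}$ to the positive definite symmetric matrices. A constant is called \emph{structural} if it depends only on $n,\lambda,\Lambda$, on bounds for $\sigma$ and $\sigma^{-1}$, and on the Lipschitz constant of $\sigma$ on the unit sphere.

The choice $\sigma=I$ gives all uniformly elliptic operators $G(D^2u)$ with $G(0)=0$. The choice $G=\tr$, $\sigma(\xi)=I+(\sqrt{m-1}-1)|\xi|^{-2}\xi\otimes\xi$ gives $F=|\nabla u|^{2-m}\Delta_mu$, where $\Delta_m$ is the $m$-Laplacian, $m>1$. By weak comparison, $C^1$ weak solutions of $-\Delta_mu=g(|\nabla u|)$, with $g$ continuous, are solutions of \eqref{eqF} with $f(s)=s^{2-m}g(s)$.

\begin{thm}\label{thm2}
Let $f:(0,\infty)\to(0,\infty)$ be any continuous function, and let $u$ be a solution of \eqref{eqF} in $\R^n_+$ with $u=0$ on $\partial\R^n_+$. Assume one of the following:
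\begin{itemize}
\item[(a)] $u(x)\ge-A(1+|x|)$ in $\R^n_+$ for some $A>0$;
\item[(b)] \eqref{KO} holds and $\liminf_{s\to\infty}f(s)/s>0$.
\end{itemize}
Then $u$ depends only on $x_n$ and is nondecreasing.
\end{thm}

In case (b) nothing is required of $u$ at infinity, and $f$ may oscillate arbitrarily fast. In particular, all solutions of $-\Delta_mu=|\nabla u|^p$ in $\R^n_+$ that vanish on the boundary are one-dimensional when $p>m-1$. By (a), those that are bounded below are one-dimensional for every $p>0$.

Theorem~\ref{thm2} rests on the following local estimate, in which $f$ may have any sign and any size.

\begin{thm}\label{thm3}
Let $f:(0,\infty)\to\R$ be continuous, $x^0\in\R^n_+$, $R>0$ and $D=B_R(x^0)\cap\R^n_+$. Let $u\in C(\overline D)$ solve \eqref{eqF} in $D$, with $0\le u\le M$ in $D$ and $u=0$ on $\overline D\cap\partial\R^n_+$. Then
\be{key}
u(x^0)-u(y)\le C_0\,\frac MR\,\frac{|y-x^0|^2}{y_n-x^0_n}\qquad\hbox{for all $y\in D$ with $y_n>x^0_n$,}
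\ee
where $C_0$ is structural, and in particular independent of $f$.
\end{thm}

If $u$ is differentiable at $x^0$, then \eqref{key} gives $|\nabla u|-u_{x_n}\le2C_0M/R$ at $x^0$. The gradient itself admits no such bound near the boundary, as the one-dimensional solutions for $f(s)=s^p$, $p\ge2$, show.

\begin{rem}
The class \eqref{eqF} is invariant under rigid motions, addition of constants and $u\mapsto-u$. Hence \eqref{key} implies that every solution in a ball $B_R$ satisfies
$$|u(y)-u(0)|\le C_0R^{-1}\bigl(\operatorname{osc}_{B_R}u\bigr)|y|,\qquad y\in B_R.$$
So, for every continuous $f$, solutions in $\R^n$ with $u=o(|x|)$ are constant. The classical gradient bounds \cite{PeS,Li,IL} are obtained under growth or structure conditions on $f$.
\end{rem}

\begin{rem}
(i) In Theorem~\ref{thm2}, $f$ cannot be allowed to change sign. If $a,b>0$ and $a^2+b^2=1$, then $u=\log(e^{x_n}+e^{ax_1}\sinh(bx_n))$ is a positive solution of \eqref{pb} with $f(s)=s^2-1$.

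(ii) The condition $p>m-1$ cannot be relaxed to $p\ge m-1$. For $p=m-1$, the ansatz $u=e^{x_1}\phi(x_n)$ leads to an equation $\phi''=\Phi(\phi,\phi')$ with $\Phi$ globally Lipschitz. The data $\phi(0)=0$, $\phi'(0)=1$ then give a nonsymmetric solution.

(iii) We prove the necessity of \eqref{KO} only for the Laplacian and for monotone $f$. Nonlinearities that vanish at some $s>0$ are not covered by Theorems~\ref{thm1} and~\ref{thm2}.
\end{rem}

Let us describe the ideas. The proof of Theorem~\ref{thm3} uses the doubling of variables method of Ishii and Lions \cite{IL}, with two new ingredients. First, we measure $z=y-x$ by $|z|^2/z_n$ instead of $|z|$. This keeps $y$ above $x$, so that the sign of $u$ is all we need at the boundary. Second, the usual cut-off produces different gradients at the two contact points, and this is why conditions on $f$ are normally needed. We instead transport the test function by a first order equation in which \emph{the value of $u$ plays the role of time}. The two gradients then have exactly the same length, and $f$ cancels out.

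To obtain Theorem~\ref{thm2}, we show by barriers that $u\ge0$ and $\inf u/x_n=0$. Together with a Harnack type inequality derived from \eqref{key}, this gives $u=o(|x|)$, and we let $R\to\infty$ in \eqref{key}. The nonsymmetric solutions in Theorem~\ref{thm1} are limits of planar solutions that are monotone in $x_1$, whose gradients we control by a length-area argument.

\section{Proof of Theorem~\ref{thm3}}

In this section and the next, $C$ and $c$ denote positive structural constants. We write $H[V]=HV\cdot V$ for a symmetric matrix $H$. The assumption on $G$ implies that, for any symmetric $X,Y$,
\be{lin}
G(X)-G(Y)=\tr\bigl(\mathsf A(X-Y)\bigr)\quad\hbox{for some symmetric $\mathsf A$ with $\lambda I\le\mathsf A\le\Lambda I$.}
\ee

We begin with the construction of the test function. It involves a large parameter $L$, on which $C$ and $c$ do not depend. For $w=(x,z)\in\R^n\times\R^n$ with $|x|<1$ and $z_n>0$, set
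$$d=1-|x|^2,\qquad h(z)=\frac{|z|^2}{z_n},\qquad T=\frac{Lh}{d},\qquad \tau=\frac{T}{1+T},\qquad\Gamma_0(w)=\log(1+T).$$
Let $\mathcal W$ be the set of those $w$ for which $T<8$. Write $\nabla\Gamma_0=(P,Q)$, that is, $P=2\tau x/d$ and $Q=\tau\nabla\log h$. Since $|\nabla\log h|=1/z_n$, we have in $\mathcal W$
\be{b1}
z_n\le|z|\le h\le\frac{9\tau d}{L},\qquad|P|\le\frac{2\tau}{d},\qquad|Q|=\frac{\tau}{z_n},
\ee
and therefore
\be{b2}
\frac{|P|}{|Q|}\le\frac{2z_n}{d}\le\frac{18\tau}{L},\qquad\frac1{d|Q|}\le\frac9L.
\ee
We introduce the Hamiltonian
$$K(P,Q)=\frac{|Q-P|}{|Q|}-1.$$
It is smooth and $0$-homogeneous in $\{|P|<|Q|\}$, and $K(0,Q)=0$. Hence, for $|P|\le|Q|/2$,
\be{bK}
\begin{gathered}
|K|\le\frac{|P|}{|Q|},\qquad|K_P|\le\frac C{|Q|},\qquad|K_Q|\le\frac{C|P|}{|Q|^2},\\
|K_{PP}|+|K_{PQ}|\le\frac C{|Q|^2},\qquad|K_{QQ}|\le\frac{C|P|}{|Q|^3}.
\end{gathered}
\ee
Unless otherwise indicated, $K$ and its derivatives are evaluated at $\nabla\Gamma_0(w)$. Put
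$$Z(w)=\nabla K,\qquad H_0=D^2\Gamma_0(w),\qquad N=DZ=(D^2K)H_0.$$
At the point $w$, we measure vectors $V=(V',V'')\in\R^n\times\R^n$ by
$$\|V\|=\frac{|V'|}{d}+\frac{|V''|}{z_n},\qquad\|V\|_*=d|V'|+z_n|V''|,$$
so that $|U\cdot V|\le\|U\|_*\|V\|$.

\begin{lemma}\label{lem1}
For large $L$, we have in $\mathcal W$
$$|K|\le\frac{\Gamma_0}2,\qquad\|Z\|\le\frac C{d|Q|}\le\frac CL,\qquad\|H_0V\|_*\le C\tau\|V\|,\qquad\|NV\|\le\frac CL\|V\|.$$
\end{lemma}

\begin{proof}
The bounds on $K$ and $Z$ follow from \eqref{b2}, \eqref{bK} and $\tau\le\Gamma_0$. The bound on $H_0$ follows from
$$H_0=\tau D^2\log T+\tau(1-\tau)\nabla\log T\otimes\nabla\log T,$$
since $|D^j\log d|\le Cd^{-j}$ and $|D^j\log h|\le Cz_n^{-j}$ for $j=1,2$. Finally, by \eqref{b1}--\eqref{bK},
$$\|D^2K\,U\|\le\frac C{|Q|^2}\Bigl(\frac{|U'|+|U''|}{d}+\frac{|U'|}{z_n}+\frac{|U''|}{d}\Bigr)\le\frac{C\|U\|_*}{|Q|^2dz_n}\le\frac{C\|U\|_*}{\tau L}.$$
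Taking $U=H_0V$ gives the bound on $N$.
\end{proof}

Next we solve $\Gamma_t+K(\nabla\Gamma)=0$, with initial value $\Gamma_0$, by characteristics. Here $\nabla$ does not include the $t$-derivative. Only a local solution is needed. Assertion (iii) below says that the concavity of $\Gamma_0$ along the rays $\{x\}\times\R_+z$ is not lost.

\begin{lemma}\label{lem2}
Let $L$ be large and $(w,t)\in\mathcal W\times[-1,1]$. The formula
\be{defG}
\Gamma\bigl(\tilde w+\tilde tZ(\tilde w),\tilde t\bigr)=\Gamma_0(\tilde w)-\tilde tK(\nabla\Gamma_0(\tilde w)),\qquad(\tilde w,\tilde t)\hbox{ close to }(w,t),
\ee
defines a smooth function $\Gamma$ near $(w+tZ(w),t)$. At that point:
\begin{itemize}
\item[(i)] $\nabla\Gamma=(P,Q)$ and $\Gamma_t=-K$;
\item[(ii)] the Hessian of $\Gamma$ in all its variables is the form $(V,s)\mapsto H[V-sZ]$, where $H=H_0(I+tN)^{-1}$ is symmetric and $\|HV\|_*\le C\tau\|V\|$;
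\item[(iii)] there is a vector $V_1=(V_1',V_1'')$ such that
$$|V_1'|\le Cz_n,\qquad|V_1''-z|\le|z|/2,\qquad\|HV_1\|_*\le3\tau,\qquad H[V_1]\le-\tau^2/2.$$
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem1}, $I+tN$ is invertible and its inverse has norm at most $2$ with respect to $\|\cdot\|$. So $\Gamma$ is well defined, by the inverse function theorem.

Since $K$ is $0$-homogeneous, $\nabla\Gamma_0\cdot Z=0$. Differentiating this gives $\nabla\Gamma_0\cdot NV=-Z\cdot H_0V$. The derivative of \eqref{defG} with respect to $\tilde w$ thus reads
$$\nabla\Gamma\cdot(I+tN)V=\nabla\Gamma_0\cdot V-tZ\cdot H_0V=\nabla\Gamma_0\cdot(I+tN)V.$$
Hence $\nabla\Gamma(w+tZ(w),t)=\nabla\Gamma_0(w)$, and the derivative with respect to $\tilde t$ gives $\Gamma_t=-K(\nabla\Gamma)$. This proves (i). These two identities also hold at nearby points. Differentiating them, we find that $H:=\nabla^2\Gamma$ satisfies $H(I+tN)=H_0$, and that $\nabla\Gamma_t=-HZ$ and $\Gamma_{tt}=H[Z]$. This proves (ii).

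For (iii), let $V_0=(0,z)$ and $V_1=(I+tN)V_0$. As $h$ is $1$-homogeneous, $z\cdot Q=\tau=1-e^{-\Gamma_0}$. Taking the gradient of this identity, we get $H_0V_0+(0,Q)=(1-\tau)(P,Q)$, that is,
$$HV_1=H_0V_0=\bigl((1-\tau)P,\,-\tau Q\bigr).$$
Thus $\|HV_1\|_*\le3\tau$ and $H_0[V_0]=-\tau^2$. By \eqref{b2} and \eqref{bK}, the components of $NV_0=D^2K\,H_0V_0$ satisfy
$$|(NV_0)'|\le C\frac{|P|+\tau|Q|}{|Q|^2}\le\frac{C\tau}{|Q|}=Cz_n,\qquad|(NV_0)''|\le\frac{C|P|}{|Q|^2}\le\frac{Cz_n}L.$$
This gives the bounds on $V_1'$ and $V_1''$. Moreover,
$$H[V_1]=-\tau^2+tH_0V_0\cdot NV_0\le-\tau^2+C|P|z_n+\frac CL\tau|Q|z_n\le-\Bigl(1-\frac CL\Bigr)\tau^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We may assume $M>0$. Replace $u$ by $M^{-1}u(x^0+Rx/2)$. This changes $f$ and $G$, but not the structural constants. Extending by zero, we obtain a function $u\in C(\overline B_2)$ with $0\le u\le1$. It solves \eqref{eqF} in $B_2\cap\{x_n>-\kappa\}$ for some $\kappa>0$, and it vanishes in the rest of $B_2$.

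For $(w,t)\in\mathcal W\times[-1,1]$, write
$$(\hat x,\hat z)=w+tZ(w),\qquad\hat y=\hat x+\hat z.$$
By Lemma~\ref{lem1}, $|\hat x-x|\le Cd/L$ and $|\hat z-z|\le Cz_n/L$. So, for large $L$, we have $\hat x,\hat y\in B_2$, $\hat z_n>0$ and $|\hat z|\le2|z|$. Define
$$\mathcal S=\{(w,t)\in\mathcal W\times[-1,1];\ u(\hat x)-u(0)=t\},\qquad\Psi(w,t)=u(\hat x)-u(\hat y)-\Gamma_0(w)+tK.$$
We claim that $\Psi\le0$ on $\mathcal S$ if $L$ is a large enough structural constant. Taking $x=0$ and $t=0$, this gives $u(0)-u(z)\le Lh(z)$ whenever $z_n>0$ and $Lh(z)<8$. The same inequality is trivial if $Lh(z)\ge8$. Thus the claim implies \eqref{key} with $C_0=2L$. Suppose for contradiction that $\sup_{\mathcal S}\Psi>0$.

\smallskip
\emph{Step 1. The supremum is attained.} By Lemma~\ref{lem1}, $\Psi\le u(\hat x)-u(\hat y)-\Gamma_0/2$. On a set $\{\Psi\ge\delta\}$ with $\delta>0$, we therefore have $T\le e^2-1<7$. By the uniform continuity of $u$, we also have $|z|\ge\delta'$ there, for some $\delta'>0$. Then $d=Lh/T\ge\delta'$ and $z_n=|z|^2/h\ge(\delta')^2$. Hence $\mathcal S\cap\{\Psi\ge\delta\}$ is compact.

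From now on $(w,t)$ is a maximum point of $\Psi$ on $\mathcal S$. Since $u(\hat x)>u(\hat y)\ge0$, we have $\hat y_n>\hat x_n>-\kappa$. So the equation holds near both $\hat x$ and $\hat y$.

\smallskip
\emph{Step 2. The two gradients have the same length.} Let $\Gamma$ be given by Lemma~\ref{lem2}. For $(a,b)$ close to $(\hat x,\hat y)$, the point $(a,b-a,u(a)-u(0))$ is of the form $(\tilde w+\tilde tZ(\tilde w),\tilde t)$ with $(\tilde w,\tilde t)\in\mathcal S$. Consequently,
\be{locmax}
(a,b)\mapsto u(a)-u(b)-\Gamma\bigl(a,b-a,u(a)-u(0)\bigr)\quad\hbox{has a local maximum at }(\hat x,\hat y).
\ee
Set
$$\theta=1+K=\frac{|Q-P|}{|Q|},\qquad\xi=\frac{P-Q}{\theta},\qquad\eta=-Q.$$
The Hamiltonian $K$ was chosen so that
\be{same}
|\xi|=|\eta|=|Q|>0.
\ee
For $\alpha,\beta\in\R^n$, put $\rho^2=|\alpha|^2+|\beta|^2$ and
\begin{gather*}
r_1=u(\hat x+\alpha)-u(\hat x)-\xi\cdot\alpha,\qquad r_2=u(\hat y+\beta)-u(\hat y)-\eta\cdot\beta,\\
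\mathcal Q(\alpha,\beta)=H\bigl[(\alpha,\beta-\alpha)-(\xi\cdot\alpha)Z\bigr].
\end{gather*}
We expand $\Gamma$ to second order in \eqref{locmax}. By Lemma~\ref{lem2}(i)--(ii) and the continuity of $u$,
$$\theta r_1-r_2\le\tfrac12\mathcal Q(\alpha,\beta)+o(\rho^2)+o(1)|r_1|\qquad\hbox{as }\rho\to0.$$
The last term can be dropped. Indeed, taking $\beta=0$ and then $\alpha=0$, we see that $r_1\le k|\alpha|^2$ and $r_2\ge-k|\beta|^2$ near the origin, for some $k>0$. Fix a large $k'>k$. Where $r_1<-k'\rho^2$, these bounds directly give $\theta r_1-r_2\le\frac12\mathcal Q$. Elsewhere $|r_1|\le k'\rho^2$. Hence
$$\theta r_1-r_2\le\tfrac12\mathcal Q(\alpha,\beta)+o(\rho^2).$$

We now apply the theorem on sums \cite[Theorem~3.2]{CIL} to $\theta u(a)-u(b)$. For each $\eps>0$, it provides matrices $X,Y$ such that $(\xi,X)\in\overline J^{2,+}u(\hat x)$, $(\eta,Y)\in\overline J^{2,-}u(\hat y)$ and
\be{sums}
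\theta X[\alpha]-Y[\beta]\le\mathcal Q(\alpha,\beta)+\eps(|\alpha|^2+|\beta|^2)\qquad\hbox{for all }\alpha,\beta\in\R^n.
\ee
By the equation and \eqref{same},
$$F(\xi,X)\ge-f(|\xi|)=-f(|\eta|)\ge F(\eta,Y).$$
So, by \eqref{lin}, there is $\mathsf A$ with $\lambda I\le\mathsf A\le\Lambda I$ such that
\be{trace}
\tr\bigl(\mathsf A\,\sigma(\xi)X\sigma(\xi)\bigr)-\tr\bigl(\mathsf A\,\sigma(\eta)Y\sigma(\eta)\bigr)\ge0.
\ee

\emph{Step 3. Conclusion.} Let $V_1$ be as in Lemma~\ref{lem2}(iii). Choose an orthonormal basis $(v_i)$ of $\R^n$ such that the vectors $\alpha_i=\sigma(\xi)\mathsf A^{1/2}v_i$ satisfy $-2\alpha_1=\mu V_1''$ with $\mu>0$. Then $c/|z|\le\mu\le C/|z|$. Set
$$\beta_1=-\sqrt\theta\,\sigma(\eta)\mathsf A^{1/2}v_1,\qquad\beta_i=\sqrt\theta\,\sigma(\eta)\mathsf A^{1/2}v_i\quad(i\ge2).$$
Summing \eqref{sums} over the pairs $(\alpha_i,\beta_i)$ and using \eqref{trace}, we get
\be{sumQ}
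0\le\sum_{i=1}^n\mathcal Q(\alpha_i,\beta_i)+C\eps.
\ee
We have $|\theta-1|\le|P|/|Q|$ and $|\xi-\eta|\le C|P|$. Hence $|\sqrt\theta\,\sigma(\eta)-\sigma(\xi)|\le Cz_n/d$, by \eqref{b2}. Also, $\|(\xi\cdot\alpha_i)Z\|\le C|Q|\,\|Z\|\le C/d$, by Lemma~\ref{lem1}. For $i\ge2$, it follows that
$$\|(\alpha_i,\beta_i-\alpha_i)-(\xi\cdot\alpha_i)Z\|\le C/d,\qquad\hbox{so that}\quad\mathcal Q(\alpha_i,\beta_i)\le C\tau/d^2.$$
For $i=1$, we have $|\beta_1-\alpha_1-\mu V_1''|\le Cz_n/d$ and $\mu|V_1'|\le C$. Thus
$$(\alpha_1,\beta_1-\alpha_1)-(\xi\cdot\alpha_1)Z=\mu V_1+E,\qquad\|E\|\le C/d,$$
and Lemma~\ref{lem2} yields
$$\mathcal Q(\alpha_1,\beta_1)=\mu^2H[V_1]+2\mu HV_1\cdot E+H[E]\le-\frac{c\tau^2}{|z|^2}+\frac{C\tau}{|z|d}+\frac{C\tau}{d^2}.$$
By \eqref{b1}, $1/d\le9\tau/(L|z|)$. Inserting these bounds in \eqref{sumQ} and letting $\eps\to0$, we obtain
$$0\le\Bigl(-c+\frac CL\Bigr)\frac{\tau^2}{|z|^2},$$
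which is false for large $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Throughout this section, $f$ and $u$ are as in Theorem~\ref{thm2}, and $B_R^+=B_R\cap\R^n_+$. By \eqref{lin}, there are structural constants $\lambda_0,\Lambda_0>0$ such that
\be{pucci}
F(\xi,X)\ge\lambda_0\tr X^+-\Lambda_0\tr X^-,
\ee
where $X^\pm\ge0$ are the positive and negative parts of $X$. We call $\phi\in C^2(\Omega)$ a \emph{barrier} in $\Omega\subset\R^n_+$ if $\nabla\phi\ne0$ and $-F(\nabla\phi,D^2\phi)<f(|\nabla\phi|)$ in $\Omega$. By the definition of a solution, $u-\phi$ then has no local minimum in $\Omega$.

The first lemma is the only place where (a) or (b) is used. Barriers of the same shape serve in the Phragm\'en-Lindel\"of theorems of \cite{Lu,DLO}.

\begin{lemma}\label{lem3}
We have $u\ge0$.
\end{lemma}

\begin{proof}
Fix $x^0\in\R^n_+$ and $\eps\in(0,1)$. After a horizontal translation, $x^0=x^0_ne_n$. Let $g(s)=\min(f(s),s^2)/(2\Lambda_0)$, and let $\chi:[0,\infty)\to[0,1]$ be continuous and vanish on $[0,x_n^0]$. Define $W$ on a maximal interval $[0,r_*)$ by
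$$W(0)=0,\qquad\int_\eps^{W'(r)}\frac{ds}{g(s)}=\int_0^r\chi(s)\,ds.$$
Then $W\in C^2$, $W'\ge\eps$, $0\le W''\le g(W')$, and $W(r)=\eps r$ on $[0,x^0_n]$.

In case (a), we take $\chi$ compactly supported, with $\int_0^\infty\chi=\int_\eps^{A+1}ds/g(s)$. Then $r_*=\infty$ and $W'=A+1$ for large $r$. In case (b), we take $\chi=1$ for large $r$. Since $\int_\eps^\infty ds/g(s)<\infty$, we have $r_*<\infty$ and $W'\to\infty$ as $r\to r_*$. Also $W\to\infty$, because $W''\le(W')^2/(2\Lambda_0)$ implies $W\ge2\Lambda_0\log(W'/\eps)$. In both cases there is $\delta>0$ such that $f(W')\ge\delta W'$ on $[0,r_*)$.

Let $R>2(n-1)\Lambda_0/\delta$ and
$$\phi(x)=-W(|x+Re_n|-R),\qquad\Omega=\{x\in\R^n_+;\ |x+Re_n|<R+r_*\}.$$
By \eqref{pucci},
$$-F(\nabla\phi,D^2\phi)\le\Lambda_0\Bigl(W''+\frac{n-1}RW'\Bigr)<f(W')=f(|\nabla\phi|),$$
so $\phi$ is a barrier in $\Omega$. Moreover $u-\phi\ge0$ on the flat part of $\partial\Omega$, and $u-\phi\to+\infty$ as $|x+Re_n|\to R+r_*$. Therefore $u\ge\phi$ in $\Omega$. In particular $u(x^0)\ge-\eps x^0_n$, and we let $\eps\to0$.
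\end{proof}

Next, the positivity of $f$ rules out a linear lower bound.

\begin{lemma}\label{lem4}
We have $\inf_{\R^n_+}u/x_n=0$.
\end{lemma}

\begin{proof}
Suppose that $\ell:=\inf u/x_n>0$. Take $\psi\in C_c^\infty(B_2)$ with $\psi=1$ in $B_1$, and let
$$\phi(x)=x_n\bigl(\ell+\eps\psi(x/R)\bigr).$$
If $\eps>0$ is small, independently of $R$, then $\ell/2\le|\nabla\phi|\le2\ell$. Also $D^2\phi=O(1/R)$ uniformly. Since $\min_{[\ell/2,2\ell]}f>0$, the function $\phi$ is a barrier in $B_{2R}^+$ for large $R$. As $u\ge\phi$ on $\partial B_{2R}^+$, we get $u\ge(\ell+\eps)x_n$ in $B_R^+$. Letting $R\to\infty$ contradicts the definition of $\ell$.
\end{proof}

The last lemma is a Harnack type inequality up to the boundary. Deriving such an inequality from a continuity estimate and a radial barrier is a known scheme, see for instance \cite{LPS}. The weighted maximum below plays the role of the doubling lemma in \cite{PS}.

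\begin{lemma}\label{lem5}
Let $M(R)=\sup_{B_R^+}u$. Then $u(y)\ge c\,y_nM(R)/R$ for all $R>0$ and $y\in B_R^+$.
\end{lemma}

\begin{proof}
We first note that, for some structural $c_1\in(0,1)$ and all $\mu>0$ and $B_\rho(a)\subset\R^n_+$,
\be{hopf}
u\ge\mu\ \hbox{ in }B_{\rho/4}(a)\quad\Longrightarrow\quad u(y)\ge c_1\mu\Bigl(1-\frac{|y-a|}\rho\Bigr)\ \hbox{ in }B_\rho(a).
\ee
Indeed, if $\gamma\ge1$ and $\lambda_0(\gamma+1)>(n-1)\Lambda_0$, then $\mu(4^\gamma-1)^{-1}(\rho^\gamma|y-a|^{-\gamma}-1)$ is a barrier in the annulus $\{\rho/4<|y-a|<\rho\}$, by \eqref{pucci}. It lies below $u$ on both boundary spheres. Define $k>0$ by $(2/3)^k=c_1/8$.

We may assume $M(R)>0$. Let $x$ maximize $(2R-|x|)^ku(x)$ over $\overline{B_{2R}^+}$, and put $r=R-|x|/2$. Then $x\in\R^n_+$, $r>0$ and
\be{weight}
(2r)^ku(x)\ge R^kM(R),\qquad u\le2^ku(x)\ \hbox{ in }B_r(x)\cap\R^n_+.
\ee
We have $h\le2\rho$ in $B_\rho(\rho e_n)$. Hence Theorem~\ref{thm3}, applied in $B_r(x)\cap\R^n_+$, shows that
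$$u\ge u(x)/2\quad\hbox{in }B_\rho(x+\rho e_n),\qquad\hbox{where }\rho=c_2r$$
and $c_2\in(0,1/2)$ is a small structural constant.

Let $\rho_j=(3/2)^j\rho$ and $a_j=x+\rho_je_n$. Then $B_{\rho_j}(a_j)\subset\R^n_+$ and $B_{\rho_{j+1}/4}(a_{j+1})\subset B_{7\rho_j/8}(a_j)$. By \eqref{hopf} and induction,
$$u\ge\tfrac12u(x)(\rho/\rho_{j+1})^k\quad\hbox{in }B_{7\rho_j/8}(a_j),\qquad j\ge0.$$
Choose $j$ with $5R\le\rho_j<8R$. By \eqref{weight}, $u\ge cM(R)$ in $B_{7\rho_j/8}(a_j)$. Now let $y\in B_R^+$ and $a=(y',\rho_j)$. Since $|a-a_j|\le3R\le5\rho_j/8$, the ball $B_{7\rho_j/8}(a_j)$ contains $B_{\rho_j/4}(a)$. Applying \eqref{hopf} in $B_{\rho_j}(a)$ gives $u(y)\ge cM(R)y_n/\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemmas~\ref{lem4} and~\ref{lem5},
$$\limsup_{R\to\infty}\frac{M(R)}R\le C\inf_{y\in\R^n_+}\frac{u(y)}{y_n}=0.$$
Let $x,y\in\R^n_+$ with $x_n<y_n$. By Lemma~\ref{lem3} and Theorem~\ref{thm3},
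$$u(x)-u(y)\le C_0\frac{M(R+|x|)}{R}\,h(y-x)\to0\qquad\hbox{as }R\to\infty.$$
Thus $u(x)\le u(y)$ whenever $x_n<y_n$. By continuity, this remains true when $x_n=y_n$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

If $f$ is nondecreasing and satisfies \eqref{KO}, then $s/f(s)\le2\int_{s/2}^sdt/f(t)\to0$ as $s\to\infty$. So Theorem~\ref{thm2}(b) applies, and all solutions are one-dimensional.

From now on we assume that \eqref{KO} fails. It is enough to construct a nonsymmetric solution for $n=2$, since we can then add dummy variables. Subscripts $1,2$ on functions denote partial derivatives. Choose $f^k\in C_c^\infty(\R^2)$ such that $0\le f^k(\xi)\le1+f(|\xi|)$ and $f^k(\xi)\to f(|\xi|)$ locally uniformly as $k\to\infty$. Let $S_k=\R\times(0,k)$.

We start with approximate solutions, normalized so that no $C^1$ limit can be one-dimensional.

\begin{lemma}\label{lem6}
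For each $k\ge1$, there is $u=u^k\in C^\infty(\overline{S_k})$ such that $-\Delta u=f^k(\nabla u)$ and $u_1\ge0$ in $S_k$, and
\be{norm}
u(\cdot,0)=0,\qquad u_2(0,0)=0,\qquad u_2(1,0)=1.
\ee
Moreover, $u_2(\cdot,0)$ is nondecreasing.
\end{lemma}

\begin{proof}
For $g\in L^\infty(S_k)$, let $\mathcal Gg$ be the unique bounded solution of $-\Delta\phi=g$ in $S_k$ with $\phi=0$ on $\partial S_k$. Standard estimates give $\|\mathcal Gg\|_{C^{1,1/2}(\overline{S_k})}\le C_k\|g\|_\infty$. Let $\mathcal B$ be the set of all $\phi$ with $\|\phi\|_{C^{1,1/2}(\overline{S_k})}\le C_k\|f^k\|_\infty$. It is convex and compact in $C^1_{\rm loc}(\overline{S_k})$. For $\phi\in\mathcal B$, set
$$u[\phi]=\phi+(ax_1+b)x_2,\qquad b=-\phi_2(0,0),\quad a=1+\phi_2(0,0)-\phi_2(1,0).$$
The map $\phi\mapsto\mathcal G(f^k(\nabla u[\phi]))$ sends $\mathcal B$ into itself. By the uniqueness of bounded solutions, it is continuous for the $C^1_{\rm loc}$ topology. The Schauder-Tychonoff theorem gives a fixed point $\phi$. Then $u=u[\phi]$ solves the equation and satisfies \eqref{norm}. It is smooth by elliptic regularity.

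The function $v=u_1=\phi_1+ax_2$ is bounded and solves
\be{linz}
\Delta v+Df^k(\nabla u)\cdot\nabla v=0,
\ee
an equation with bounded coefficients. It equals $0$ on $\{x_2=0\}$ and $ak$ on $\{x_2=k\}$. The maximum principle holds for bounded solutions in a strip. So if $a\le0$, then $u_1\le0$, hence $u_{12}(\cdot,0)\le0$, which contradicts \eqref{norm}. Therefore $a>0$, $u_1\ge0$ and $u_{12}(\cdot,0)\ge0$.
\end{proof}

The main point is to bound $\nabla u^k$ independently of $k$. Since $u_1\ge0$, the direction of the gradient is given by a bounded angle. We combine this with the classical length-area method, as in the theory of planar quasiconformal mappings (cf.~\cite[Chapter~12]{GT}).

\begin{lemma}\label{lem7}
There is an absolute constant $\kappa>1$ with the following property. Let $u$ be as in Lemma~\ref{lem6}. Let $E\subset\overline{S_k}$ be a compact connected set of diameter at least $1$, on which $|\nabla u|\le\mu$ for some $\mu>0$. Put
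$$r=\min\Bigl(\frac18,\frac{\mu}{1+f(\kappa\mu)}\Bigr).$$
Then $|\nabla u(x^0)|\le\kappa\mu$ for every $x^0\in\overline{S_k}$ with $\operatorname{dist}(x^0,E)\le r$ and $x^0_2<k-1$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants. Write $s=|\nabla u|$ and $\kappa=e^{2\ell}$, and suppose that $s(x^0)>\kappa\mu$. Take a smooth nondecreasing function $\psi$ with $\psi=0$ on $[0,\mu]$, $\psi=\ell$ on $[\kappa\mu,\infty)$ and $t\psi'(t)\le1$. Let $U=\psi(s)$. Take also $\zeta\in C_c^\infty(B_{3r}(x^0))$ with $0\le\zeta\le1$, $\zeta=1$ in $B_{2r}(x^0)$ and $|\nabla\zeta|\le C/r$. We estimate
$$J^2:=\int_{S_k}\zeta^2|\nabla U|^2$$
from below and from above.

For $r<\rho<2r$, the arc $\mathcal C_\rho=\partial B_\rho(x^0)\cap\{x_2\ge0\}$ is connected and meets $E$. It also contains a point where $s>\kappa\mu$. Indeed, every directional derivative of $u$ solves \eqref{linz}, so the maximum of $s$ over the closure of $B_\rho(x^0)\cap S_k$ is attained on the boundary of that set. On the flat part of the boundary, if there is one, $s=|u_2|$ with $u_2$ monotone. So the maximum over that part is attained at an endpoint, which belongs to $\mathcal C_\rho$. It follows that $\int_{\mathcal C_\rho}|\nabla U|\ge\ell$. By the Cauchy-Schwarz inequality,
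\be{low}
J^2\ge\int_r^{2r}\frac{\ell^2}{2\pi\rho}\,d\rho=\frac{\log2}{2\pi}\,\ell^2.
\ee

On $\{s>0\}$, we can write $\nabla u=s(\cos\omega,\sin\omega)$ with $\omega$ smooth and $|\omega|\le\pi/2$. Expressing $\Delta u$ and the identity $u_{12}=u_{21}$ in terms of $s$ and $\omega$, we find
$$\nabla\log s=\frac{\Delta u}{s^2}\nabla u+(-\omega_2,\omega_1).$$
Where $\nabla U\ne0$, we have $\mu\le s\le\kappa\mu$, hence $|\Delta u|/s\le1/r$. Let $Y=\omega\,(U_2,-U_1)$, extended by zero to $\{s=0\}$. This vector field is smooth, and
$$|\nabla U|^2\le\nabla U\cdot\nabla\log s\le\frac{|\nabla U|}r+\operatorname{div}Y.$$
Multiplying by $\zeta^2$ and integrating by parts, we obtain
$$J^2\le\frac1r\int\zeta^2|\nabla U|+\pi\int\zeta|\nabla\zeta||\nabla U|+\frac\pi2\int_\R|U_1(x_1,0)|\,dx_1\le CJ+\pi\ell.$$
Here we used that $U(\cdot,0)=\psi(|u_2(\cdot,0)|)$ has total variation at most $2\ell$, because $u_2(\cdot,0)$ is monotone. Thus $J^2\le C(1+\ell)$. This contradicts \eqref{low} if $\ell$ is a large absolute constant.
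\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm1}]
Let $E_0=[0,1]\times\{0\}$ and, for $j\ge0$,
$$r_j=\min\Bigl(\frac18,\frac{\kappa^j}{1+f(\kappa^{j+1})}\Bigr),\qquad E_{j+1}=\bigl\{x\in\overline{\R^2_+};\ \operatorname{dist}(x,E_0)\le r_0+\dots+r_j\bigr\}.$$
Since $f$ is nondecreasing and \eqref{KO} fails,
$$\sum_{j\ge0}\frac{\kappa^j}{1+f(\kappa^{j+1})}\ge\frac1{\kappa^2}\int_\kappa^\infty\frac{ds}{1+f(s)}=\infty.$$
Hence $\sum r_j=\infty$, and every compact subset of $\overline{\R^2_+}$ is contained in some $E_j$.

By Lemma~\ref{lem6}, $|\nabla u^k|\le1$ on $E_0$. By Lemma~\ref{lem7} and induction, $|\nabla u^k|\le\kappa^j$ on $E_j$ as soon as $E_j\subset\{x_2<k-1\}$. Thus $u^k$, $\nabla u^k$ and $\Delta u^k$ are locally bounded in $\overline{\R^2_+}$, uniformly for large $k$. By the $W^{2,q}$ estimates up to the boundary, a subsequence converges in $C^1_{\rm loc}(\overline{\R^2_+})$ to a function $u$ that belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$.

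The limit vanishes on $\{x_2=0\}$ and satisfies $-\Delta u=f(|\nabla u|)$ almost everywhere. As the right-hand side is continuous, $u$ is a viscosity solution of \eqref{pb}. If $f$ is locally H\"older continuous, it is a classical solution by Schauder theory. Finally, \eqref{norm} passes to the limit, so $u_2(0,0)\ne u_2(1,0)$ and $u$ is not a function of $x_2$ alone.
\end{proof}

\end{document}
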